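\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Orr}{\operatorname{Orr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Neutral curves of plane Poiseuille flow]{Neutral curves of plane Poiseuille flow by an energy estimate on a complex path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Wang and Zhang showed that the neutral curve of plane Poiseuille flow has, at high Reynolds number, exactly two branches in the Tollmien--Schlichting region, $\nu\sim|\alpha|^7$ and $\nu\sim|\alpha|^{11}$. They also showed that the neutral eigenvalues are simple, cross transversally, and give rise to traveling waves. We give a short proof of these results. One energy estimate along a complex path turns explicit slow and fast profiles into exact solutions, with no Rayleigh--Airy iteration. Derivatives in the parameters are controlled by Cauchy's inequality. The required properties of the Tietjens function, previously read from tables and plots, are proved.
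\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}
The plane Poiseuille flow $(u_p,0)$, $u_p=1-y^2$, solves the Navier--Stokes equations in $\mathbb R\times[-1,1]$ with viscosity $\nu$, body force $(2\nu,0)$ and no-slip walls. A perturbation with velocity $(-\pa_y\phi,\pa_x\phi)$ obeys
\begin{equation}\label{NS}
(\pa_t+u_p\pa_x)\Delta\phi+2\pa_x\phi-\nu\Delta^2\phi=\pa_y\phi\,\pa_x\Delta\phi-\pa_x\phi\,\pa_y\Delta\phi .
\end{equation}
For $\alpha>0$ put
\[
a=\alpha^2,\qquad \e=\nu/\alpha,\qquad V=u_p-c,\qquad \Delta_\alpha=\pa_y^2-a .
\]
The mode $\phi(y)e^{i\alpha(x-ct)}$ solves the linearized problem when
\begin{equation}\label{OS}
\Orr\phi:=i\e\Delta_\alpha^2\phi+V\Delta_\alpha\phi+2\phi=0,\qquad \phi(\pm1)=\phi'(\pm1)=0 .
\end{equation}
If \eqref{OS} has a solution $\phi\neq0$, then $c=c_r+ic_i$ is an \emph{eigenvalue}, and it is \emph{neutral} if $c_i=0$. It is \emph{simple} if $\phi$ is unique up to a factor and $\Orr\psi=\Delta_\alpha\phi$ has no solution with the same boundary conditions. Eigenspaces split into even and odd parts. Complex conjugation exchanges the modes of wavenumbers $\alpha$ and $-\alpha$, so we take $\alpha>0$ throughout.

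\subsection{Background}
The two branches of the neutral curve come from the asymptotic theory of Heisenberg \cite{He} and Lin \cite{Lin}; see \cite{BDG} for a recent account. Grenier, Guo and Nguyen \cite{GGN} proved instability between the branches by alternately solving Rayleigh and Airy equations. Almog and Helffer \cite{AH} proved stability of even modes well outside this band, and Chen, Wu and Zhang \cite{CWZ} constructed neutral modes for boundary layers. Walters and Bassom \cite{WB} have enclosed the critical Reynolds number by a computer-assisted proof, which concerns bounded Reynolds numbers.

The Hopf theory of Joseph--Sattinger \cite{JS} and Iooss \cite{Io} needs simplicity, transversality and absence of resonance. For Poiseuille flow at small viscosity these were obtained by Li, Wang and Zhang \cite{LWZ}, whose proof is the only one we know. It refines the iteration of \cite{GGN}, using a Langer transform, three approximate Green functions, a regularized wave speed, and separate estimates for the parameter derivatives of the iterates. It takes the behavior of the Tietjens function from the tables in \cite{Mi} and from plots, and it appeals to \cite{AH} for the higher harmonics.

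We prove the theorems of \cite{LWZ} without these tools. The only special-function input consists of the classical facts on $\Ai$ recalled in Section~\ref{s:airy}. The only numerical input is five values of explicit power series.

\subsection{Main results}
Let $M$ be a large fixed constant. The Tollmien--Schlichting region $\mathbb H$ of \cite{LWZ} is given, for small $\e$, by
\begin{gather*}
-\tfrac12\e^{1/2}\le c_i\le2\max(M,100)\e^{1/3},\qquad 10^{-3}\e^{1/3}\le c_r\le10^3\e^{1/5},\\
10^{-3}|\ln\e|^{-1}\e^{1/3}\le\alpha^2\le10^3|\ln\e|\,\e^{1/5}.
\end{gather*}
For small $\e$ it is contained in
\[
\mathbb H^*:\qquad c_i\ge-\e^{3/8},\qquad c_r\ge10^{-3}\e^{1/3},\qquad |c|\le\e^{3/16},\qquad \alpha^2\le\e^{3/16}.
\]

\begin{theorem}\label{thm1}
For each small $\alpha$ there is an analytic curve $c(\nu)$ of simple eigenvalues, with even eigenfunctions, that contains every eigenvalue in $\mathbb H^*$. Its part in $\mathbb H$ is a single arc. There are $\tilde\nu_+<\nu_+<\nu_-<\tilde\nu_-$, with $\nu_-,\tilde\nu_-\sim\alpha^7$ and $\nu_+,\tilde\nu_+\sim\alpha^{11}$, such that:
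\begin{enumerate}
\item $c_i$ vanishes only at $\nu_\pm$ and is positive on $(\nu_+,\nu_-)$. It increases strictly from $-\alpha^5/2$ to $0$ on $[\tilde\nu_+,\nu_+]$, and decreases strictly from $0$ to $-\alpha^3/2$ on $[\nu_-,\tilde\nu_-]$.
\item $c_r\sim\alpha^2$; thus $c_r(\nu_-)\sim\nu_-^{2/7}$ and $c_r(\nu_+)\sim\nu_+^{2/11}$. Also $c_i\sim\nu^{1/2}\alpha^{-3/2}$ for $\alpha^{11}\ll\nu\ll\alpha^7$.
\item At $\nu_-$ we have $\pa_\nu c_r\sim\alpha^{-5}$ and $\pa_\nu c_i\sim-\alpha^{-5}$. At $\nu_+$ we have $\pa_\nu c_r\sim\alpha^{-7}$ and $\pa_\nu c_i\sim\alpha^{-7}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
For each small $\nu$ there is an analytic curve $c(a)$, $a=\alpha^2$, of simple eigenvalues, with even eigenfunctions, that contains every eigenvalue in $\mathbb H^*$. Its part in $\mathbb H$ is a single arc. There are $\tilde a_-<a_-<a_+<\tilde a_+$, with $a_-,\tilde a_-\sim\nu^{2/7}$ and $a_+,\tilde a_+\sim\nu^{2/11}$, such that:
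\begin{enumerate}
\item $c_i$ vanishes only at $a_\pm$ and is positive on $(a_-,a_+)$. It increases strictly from $-\nu^{3/7}/2$ to $0$ on $[\tilde a_-,a_-]$, and decreases strictly from $0$ to $-\nu^{5/11}/2$ on $[a_+,\tilde a_+]$.
\item $c_r\sim a$, and $c_i\sim\nu^{1/2}\alpha^{-3/2}$ for $\nu^{2/7}\ll a\ll\nu^{2/11}$.
\item At $a_-$ we have $|\pa_ac_r|\lesssim1$ and $\pa_ac_i\sim1$. At $a_+$ we have $\pa_ac_r\sim1$ and $\pa_ac_i\sim-\nu^{2/11}$.
\end{enumerate}
\end{theorem}

Both curves lie on one eigenvalue surface. To describe it, set
\[
\delta=(4\e)^{1/3},\qquad b=\tfrac4{15}a,\qquad k=b/\delta .
\]
The number $k_0>0$ and the function $\zeta_*$ below are defined in Section~\ref{s:airy}.

\begin{theorem}\label{thm3}
There are $r,\e_0>0$ and $\beta\in\mathbb R$ with the following property. On the set
\begin{equation}\label{P}
0<\e<\e_0,\qquad k>k_0-r,\qquad a\le\e^{3/16}
\end{equation}
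there is an analytic function $c(a,\e)$ whose values are simple eigenvalues with even eigenfunctions. Every eigenvalue in $\mathbb H^*$ with $\e<\e_0$ is of this form. As $\e\to0$, uniformly in $k$,
\begin{equation}\label{low}
c=\delta\big(\zeta_*(k)+o(1)\big).
\end{equation}
As $\e\to0$ and $k\to\infty$,
\begin{equation}\label{up}
c=b+\tfrac12b^2(\log b+\beta-i\pi)+2e^{i\pi/4}(\e/b)^{1/2}+o\big(|b|^2+|\e/b|^{1/2}\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm4}
Let $\alpha$ be small, $\nu_0\in\{\nu_-,\nu_+\}$ and $c_0=c(\nu_0)$, with eigenfunction $\varphi$. For small $|s|$, equation \eqref{NS} with viscosity $\nu_s$ has a no-slip solution $\phi_s(x-c_st,y)$, of period $2\pi/\alpha$ in $x$ and with periodic pressure, such that
\[
\phi_s=s\Re(\varphi e^{i\alpha x})+s^2\phi^{[2]},\qquad \nu_s=\nu_0+s^2\nu^{[2]},\qquad c_s=c_0+s^2c^{[2]} .
\]
Here $\phi^{[2]}\in H^4$ and $\nu^{[2]},c^{[2]}\in\mathbb R$ depend smoothly on $s$.
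\end{theorem}

\begin{remark}
The quantities $J,\widetilde J$ of \cite{LWZ} are the ratios $\nu_-/\alpha^7$, $\tilde\nu_-/\alpha^7$, and so on. The levels $-\alpha^3/2$, $-\alpha^5/2$ need not lie in $\mathbb H$, but they lie in $\mathbb H^*$. The proof also gives Lin's constants: $\nu_-/\alpha^7\to\frac14(\frac4{15k_0})^3$ and $\nu_+/\alpha^{11}\to\frac{\pi^2}8(\frac4{15})^5$.
\end{remark}

\subsection{Notations}
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the parameters, $A\sim B$ if $C^{-1}\le A/B\le C$, and $A\ll B$ if $A/B$ is below a suitable small constant. Terms $O(\cdot)$ and $o(\cdot)$ are uniform in the remaining parameters.

\section{Main ideas and sketch of proof}
\subsection{A complex path in place of the iteration}
As in \cite{He,Lin}, we match a slow and a fast solution at the wall. Solutions of $\Orr\phi=0$ are entire, so we may study them on a path from $-1$ to $0$ that passes below the critical point. Such paths are classical \cite{Lin,Wa48,Mo}, and J\'ez\'equel and Wang \cite{JW} use complex deformation to treat the inviscid limit near regular values of the profile. We need a version that is uniform as the critical point approaches the wall.

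On our path, $i\e\Delta_\alpha+V$ becomes coercive after multiplication by an explicit function. The remaining term $2\phi$ is a Volterra operator applied to the vorticity, so an exponential weight makes it small. This gives an a priori estimate for the whole Orr--Sommerfeld operator, and each explicit profile needs just one correction.

\subsection{The dispersion relation}
The estimate allows complex $c$, $a$ and $\e$. Rouch\'e's theorem therefore counts the eigenvalues, and Cauchy's inequality differentiates their expansions. The upper branch requires one more order of accuracy in the slow mode. We get it by integrating the equation once, a viscous form of the identity behind the inviscid expansion in \cite{BDG}.

\subsection{Organization of the paper}
Section~\ref{s:airy} solves the limiting dispersion relation and Section~\ref{s:path} proves the energy estimate. The slow and fast modes are built in Sections~\ref{s:slow} and~\ref{s:fast}. Theorems~\ref{thm1}--\ref{thm3} are proved in Section~\ref{s:disp}, and Theorem~\ref{thm4} in Section~\ref{s:bif}.

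\section{The Airy equation}\label{s:airy}
\subsection{Basic properties}
We use the following facts \cite[Ch.~9]{DLMF}: $\Ai(0)=0.3550280\ldots$, $\Ai'(0)=-0.2588194\ldots$, $\int_0^\infty\Ai=1/3$, and
\[
\Ai(w)=\tfrac1{2\sqrt\pi}w^{-1/4}e^{-\frac23w^{3/2}}\big(1+O(|w|^{-3/2})\big)
\]
as $w\to\infty$ in closed subsectors of $|\arg w|<\pi$.

Let $f(\zeta)=\Ai(e^{-5\pi i/6}\zeta)/\Ai(0)$ and $g=if'$. Let $h$ be the entire function with $h''=f$ and $h,h'\to0$ as $\zeta\to-\infty$. Then
\begin{equation}\label{fgh}
f''=-i\zeta f,\qquad g'=\zeta f,\qquad g=\zeta h'-h .
\end{equation}
The expansion of $\Ai$ can be differentiated, and it can be integrated by parts along the rays $w+\mathbb R_+$. Hence, for $0\le j\le4$ and $\zeta\to\infty$ with $-\frac14\le\arg\zeta\le\pi+\frac14$,
\begin{equation}\label{asym}
h^{(j)}=(e^{-i\pi/4}\zeta^{1/2})^jE\,\big(1+O(|\zeta|^{-3/2})\big),\qquad
E(\zeta)=C_0\zeta^{-5/4}e^{\frac23e^{-i\pi/4}\zeta^{3/2}},
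\end{equation}
where $C_0\ne0$. The limiting dispersion relation will be $G(\zeta)=k$, where
\begin{equation}\label{G}
G=\frac g{h'}=\zeta-\frac h{h'},\qquad \frac h{h'}=e^{i\pi/4}\zeta^{-1/2}\big(1+O(|\zeta|^{-3/2})\big).
\end{equation}
The Tietjens function is $1-G/\zeta$. We write $Q=\{\Re\zeta\ge0,\ \Im\zeta\ge0\}$.

\begin{lemma}\label{l:arg}
For $\Im\zeta\ge0$ we have $f,g\ne0$ and $\Im(g/f)>0$. The continuous argument of $g$ with $\arg g(0)=2\pi/3$ satisfies $\arg g>-(\Re\zeta)^3/6$ in $Q$.
\end{lemma}
\begin{proof}
For $\zeta=\xi+i\sigma$ we have $\pa_\xi(f'\bar f)=|f'|^2+(\sigma-i\xi)|f|^2$. Integrating from $\xi=-\infty$ gives $\Im(g\bar f)=\Re(f'\bar f)>0$. So $|f|$ increases with $\xi$, and $\arg f$ increases with $\sigma$. For $\sigma=0$ and $\xi\ge0$,
\[
\Im(f'\bar f)=\Im f'(0)-\int_0^\xi t|f(t)|^2dt\ge-\tfrac12\xi^2|f(\xi)|^2 .
\]
Thus $\arg f\ge-\xi^3/6$ in $Q$. Finally $\arg g>\arg f$.
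\end{proof}

\subsection{The Tietjens function on the positive axis}
For $\zeta>0$ put
\[
W=\frac h{\zeta g}=\frac1G-\frac1\zeta,\qquad \lambda=\frac{g'}g=\frac{\zeta f}g,\qquad \vartheta=-\arg g .
\]
Lemma~\ref{l:arg} gives $\vartheta'=-\Im\lambda>0$, and \eqref{fgh} gives
\begin{equation}\label{ode}
W'=-\lambda W+\zeta^{-2},\qquad \lambda'=\lambda/\zeta-i\zeta-\lambda^2 .
\end{equation}

\begin{lemma}\label{l:real}
$\Im W$ has exactly one zero $\zeta_0$ in $(0,\infty)$. It satisfies
\[
2<\zeta_0<5,\qquad W(\zeta_0)>\tfrac25,\qquad |\lambda(\zeta_0)|\ge\tfrac54,\qquad \vartheta(\zeta_0)>0.01 .
\]
\end{lemma}
\begin{proof}
We use two consequences of the first equation in \eqref{ode}.
\begin{itemize}
\item[(A)] At a zero of $\Im W$ we have $(\Im W)'=\vartheta'W$.
\item[(B)] If $W(\zeta_1)\ge0$ and $0<\vartheta(\zeta)-\vartheta(\zeta_1)\le\pi$, then $0<\arg W(\zeta)<\vartheta(\zeta)-\vartheta(\zeta_1)$.
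\end{itemize}
Statement (B) follows from the convexity of sectors and the formula
\[
W(\zeta)=\frac{g(\zeta_1)}{g(\zeta)}W(\zeta_1)+\int_{\zeta_1}^\zeta\frac{g(t)}{g(\zeta)}\frac{dt}{t^2}.
\]

\emph{Step 1: Five values.} By \eqref{fgh}, $h=\sum h_n\zeta^n$ and $g=\sum(n-1)h_n\zeta^n$, where
\[
h_0=\frac{|\Ai'(0)|}{\Ai(0)}e^{-i\pi/3},\quad h_1=\frac{e^{-i\pi/6}}{3\Ai(0)},\quad h_2=\frac12,\quad
h_{n+3}=\frac{-i(n-1)h_n}{(n+1)(n+2)(n+3)} .
\]
For $\zeta\le5$ and $n\ge39$, the terms of the series for $h$, $g$ and $f=h''$ shrink by a factor of at least $10$ when $n$ grows by $3$. Summing over $n\le44$ gives, to within one unit in the last place,
\begin{gather*}
h(2)=4.863-1.466i,\qquad g(2)=3.392-0.046i,\qquad f(2)=2.228-1.485i,\\
h(5)=-9.98-13.35i,\qquad g(5)=-175.28+147.39i .
\end{gather*}
Since $-2\pi/3<\vartheta(2)<4/3$ by Lemma~\ref{l:arg}, we obtain
\begin{gather}
0.01<\vartheta(2)<0.02,\qquad |W(2)|>0.74,\qquad -0.3<\arg W(2)<0,\label{v2}\\
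|\lambda(2)-\tfrac98+i|<\tfrac14,\qquad \Re W(5)<0<\Im W(5),\qquad |5^{5/2}W(5)-e^{i\pi/4}|<1 .\label{v5}
\end{gather}

\emph{Step 2: A bound for $\lambda$.} Write $\lambda=e^{-i\pi/4}\sqrt\zeta+\frac1{4\zeta}+p\,\zeta^{-2}$. Then \eqref{ode} becomes
\[
p'=\frac7{16}-\Big(2e^{-i\pi/4}\sqrt\zeta-\frac5{2\zeta}+\frac p{\zeta^2}\Big)p .
\]
If $\zeta\ge2$ and $|p|=1$, then $|p|'\le\frac7{16}-2+\frac54+\frac14<0$. As $|p(2)|<1$ by \eqref{v5}, we get $|p|<1$ on $[2,\infty)$. On this interval, therefore,
\begin{equation}\label{lam}
\big|\vartheta'-\sqrt{\zeta/2}\big|\le\zeta^{-2},\qquad \Re\lambda\le2\vartheta',\qquad |\lambda|\ge\tfrac32-\tfrac14 .
\end{equation}

\emph{Step 3: The interval $(0,5]$.} As $\zeta\to0$, $\Im W\to\Im(-h_1/h_0)<0$. Also $\Im W(5)>0$. So $\Im W$ has a first zero $\zeta_0$ and a last zero $\zeta_1$ in $(0,5)$, and $W\ge0$ at both by (A). If $\zeta_0\le2$, then $\vartheta(2)-\vartheta(0)<\pi$ and (B) give $\Im W(2)\ge0$, contrary to \eqref{v2}. Thus $\zeta_0>2$.

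Suppose that $\zeta_1>\zeta_0$. Then (B) gives $\vartheta(\zeta_1)-\vartheta(\zeta_0)>\pi$. Since $\Re W(5)<0$, it also gives $\vartheta(5)-\vartheta(\zeta_1)>\pi/2$. This is impossible, because by \eqref{lam}
\[
\vartheta(5)-\vartheta(2)\le\tfrac{\sqrt2}3(5^{3/2}-2^{3/2})+\tfrac3{10}<4.3<\tfrac{3\pi}2 .
\]

\emph{Step 4: The interval $[5,\infty)$.} By Step 2, $\lambda-\frac5{2\zeta}=\sqrt\zeta\,(e^{-i\pi/4}+\kappa)$ with $|\kappa|<\frac14$. The function $q=e^{-i\pi/4}\zeta^{5/2}W-1$ solves
\[
q'=-\sqrt\zeta\,\big((e^{-i\pi/4}+\kappa)q+\kappa\big).
\]
Hence $|q|'<0$ whenever $|q|=1$, and \eqref{v5} yields $|q|<1$ on $[5,\infty)$. In particular $W\notin(-\infty,0]$ there. By (A), a first zero of $\Im W$ beyond $5$ would have $W\le0$. So there is none.

\emph{Step 5: The value at $\zeta_0$.} On $[2,\zeta_0)$ we have $\Im W<0$ and $(\log W)'=-\lambda+(\zeta^2W)^{-1}$. Thus $(\arg W)'\ge\vartheta'$, and $\arg W$ stays in $(-0.3,0)$. It follows that $(\log|W|)'\ge-\Re\lambda\ge-2(\arg W)'$. Therefore $W(\zeta_0)\ge0.74\,e^{-0.6}>\frac25$.
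\end{proof}

\subsection{The limiting dispersion relation}
Put $k_0=G(\zeta_0)$. Lemma~\ref{l:real} gives $k_0>0$ and
\begin{equation}\label{gap}
\zeta_0-k_0=\frac{\zeta_0^2W(\zeta_0)}{1+\zeta_0W(\zeta_0)}>\frac89 .
\end{equation}

\begin{proposition}\label{p:model}
The equation $G(\zeta)=k$ has no root in $Q$ for $0\le k<k_0$. For $k\ge k_0$ it has exactly one root $\zeta_*(k)$ in $Q$, and this root is simple. Moreover:
\begin{enumerate}
\item $\Re\zeta_*>1/3$, $\Im\zeta_*(k)>0$ for $k>k_0$, and $\zeta_*(k)-k\to0$ as $k\to\infty$;
\item $\zeta_*(k_0)=\zeta_0$, $\Im\zeta_*'(k_0)>0$ and $k_0|\zeta_*'(k_0)|<\zeta_0$;
\item $h'$ has no zero in $Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\Im\zeta\ge0$ the roots are the zeros of $g-kh'$, and $(g-kh')'=(\zeta-k)f$. There are none for $k=0$, and by \eqref{G} they are bounded for bounded $k$. A root $\zeta\ne k$ is simple and moves according to
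\begin{equation}\label{flow}
\frac{d\zeta}{dk}=\frac{g/f}{k(\zeta-k)},\qquad \frac d{dk}\log g(\zeta)=\frac1k+\frac1{\zeta-k}.
\end{equation}
So a root in the open upper half-plane can be continued in $k$, in either direction, until it has a real limit point. By Lemma~\ref{l:arg}, a real root $\zeta<k$ moves downwards as $k$ increases, and a real root $\zeta>k$ moves upwards. By Lemma~\ref{l:real}, the only positive root for any $k$ is $\zeta_0$, at $k=k_0$. The origin is not a root, as $G(0)=-h_0/h_1$ is not real.

Let $\zeta_*$ be the branch through $(\zeta_0,k_0)$. Then (2) follows from \eqref{flow}, \eqref{gap} and
\[
k_0|\zeta_*'(k_0)|=\frac{\zeta_0}{(\zeta_0-k_0)|\lambda(\zeta_0)|}<\frac9{10}\zeta_0 .
\]
While $\Im\zeta_*>0$, the second identity in \eqref{flow} shows that $\arg g(\zeta_*)$ decreases, so it stays below $-0.01$. By Lemma~\ref{l:arg}, $(\Re\zeta_*)^3>0.06$, and hence $\Re\zeta_*>1/3$. Thus $\zeta_*$ never returns to the real axis, and it exists for all $k\ge k_0$.

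Now continue any root in the open upper half-plane towards smaller $k$. It reaches the real axis at some $k>0$. This cannot happen at a point $\zeta\le0$, where roots move downwards. So it happens at $(\zeta_0,k_0)$, and the root belongs to $\zeta_*$. This proves uniqueness, even in the open upper half-plane.

For large $k$, \eqref{G} and Rouch\'e's theorem give a root $k+e^{i\pi/4}k^{-1/2}(1+o(1))$, which must be $\zeta_*(k)$. A zero of $h'$ with $\Im\zeta>0$ would attract a second zero of $h'-g/k$, so there is none. A zero $\zeta>0$ of $h'$ would give $W=-1/\zeta$, contrary to Lemma~\ref{l:real}. Finally $h'(0)\ne0$.
\end{proof}

Part (3) is of the type proved by Wasow \cite{Wa53} for Couette flow. By (3) and \eqref{asym}, we can fix $\eta\in(0,\frac1{100})$ such that
\begin{equation}\label{Z}
|h'|\sim|\zeta|^{1/2}|E|\quad\text{on}\quad \mathcal Z=\{|\zeta|>10^{-4},\ -\eta<\arg\zeta<\tfrac\pi2+\eta\}.
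\end{equation}
Next we fix $r\in(0,\eta)$ so small that $\zeta_*$ extends holomorphically to
\[
\mathcal K=\{|k|>k_0-r,\ |\arg k|<r\},
\]
with $\Re\zeta_*>1/3$, and that for $k\in\mathcal K$
\begin{equation}\label{disc}
|\zeta-\zeta_*(k)|\le r\quad\Longrightarrow\quad\zeta\in\mathcal Z,\quad |G(\zeta)-k|\ge r|\zeta-\zeta_*(k)| .
\end{equation}
For bounded $k$ this is possible because the root is simple. For large $k$ it is possible because $G-\zeta\to0$ and $G'\to1$; this also gives $\zeta_*(k)-k\to0$ in $\mathcal K$. By (2), we may require in addition that for real $k$ with $|k-k_0|\le r$
\begin{equation}\label{signs}
\Im\zeta_*',\quad \Im(k\zeta_*'-\zeta_*),\quad \Im(7k\zeta_*'-\zeta_*),\quad \Re(\zeta_*-k\zeta_*')\quad\text{all exceed } r .
\end{equation}

\section{The Orr--Sommerfeld equation on a complex path}\label{s:path}
From now on $a$ and $\e$ may be complex, and $\zeta=c/\delta$. For a small $\rho>0$, which we decrease finitely many times, let
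\[
\mathcal U=\{(c,a,\e):\ |c|<\rho,\ |a|<\rho,\ |\arg\e|<\eta,\ \zeta\in\mathcal Z\}.
\]
In $\mathcal U$ we have $|\e|\lesssim|c|^3$ and $-\frac1{40}\le\arg c\le2$. For small $\e$, $\mathcal U$ contains $\mathbb H^*$.

\subsection{The path}
Let $\Gamma$ be the path from the wall $y=-1$ to the center $y=0$ given by
\[
y=\gamma(t)=(t-1)\big(1+\tfrac{i}{10}t\big),\qquad 0\le t\le1 .
\]
Put $z=y+1$ and $\mu(t)=i+\frac1{10}(t-\frac12)$. A dot denotes $d/dt$, and a prime denotes $\dot\gamma^{-1}d/dt$. Arguments of functions are values of $y$, and $\|\cdot\|$ is the norm of $L^2(dt)$. We have $|\arg\dot\gamma|\le\frac1{10}$ and $|\arg(-i\mu)|\le\frac1{20}$. Direct computation gives
\begin{gather*}
\Re(\mu u_p)\ge\tfrac t{10}\big(t^2-\tfrac32t+1-\tfrac1{100}\big)\ge\tfrac t{25},\qquad \Re(2\mu z)=\tfrac t{10},\\
\Re(-\mu c)=c_i+\tfrac1{20}c_r-\tfrac t{10}c_r\ge\tfrac1{50}|c|-\tfrac t{10}|c| .
\end{gather*}
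Hence, for $\rho\le1/5$,
\begin{equation}\label{coer}
\Re(\mu V)\ge\frac{t+|c|}{50},\qquad \Re\big(\mu(2z-c)\big)\ge\frac{t+|c|}{50},\qquad \Re(-i\e\mu\dot\gamma^{-2})\ge\frac{|\e|}2 .
\end{equation}
In particular $|V|\sim t+|c|$ on $\Gamma$.

\subsection{The energy estimate}
Let $\mathcal A=i\e\Delta_\alpha+V$, so that $\Orr\phi=\mathcal A\omega+2\phi$ with $\omega=\Delta_\alpha\phi$. Write $\|q\|_L=\|e^{Lt}q\|$.

\begin{lemma}\label{l:A}
Let $L\ge1$, and let $\rho$ be small depending on $L$. If $\omega\in C^2(\Gamma)$ and $\omega\omega'=0$ at both ends of $\Gamma$, then in $\mathcal U$
\[
\|(t+|c|)\omega\|_L\le C\|\mathcal A\omega\|_L ,
\]
with $C$ independent of $L$. If $a,\e>0$, the condition $|a|<\rho$ can be dropped.
\end{lemma}
\begin{proof}
Let $w=t+K|c|$, with $K\ge1$ to be chosen and $K\rho\le1$. Multiply $\mathcal A\omega$ by $\mu we^{2Lt}\bar\omega$, integrate by parts in $t$, and take real parts. There are no boundary terms. The coefficient $\Re(-i\e a\mu)$ is $O(|c|^3)$ in $\mathcal U$, and it is positive if $a,\e>0$. So \eqref{coer} gives
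\begin{multline*}
\int_0^1\big(|\e||\dot\omega|^2+(t+|c|)|\omega|^2\big)we^{2Lt}dt\\
\lesssim\int_0^1\Big(|\mathcal A\omega||\omega|+|\e|(w^{-1}+L)|\dot\omega||\omega|\Big)we^{2Lt}dt .
\end{multline*}
Since $|\e|^{1/2}(w^{-1}+L)\lesssim|c|^{1/2}(K^{-1}+L\rho)$, the last term is absorbed when $K$ is a large absolute constant and $L\rho$ is small. Now use $w\sim t+|c|$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{l:Orr}
Let $\chi\in C^4(\Gamma)$ and $\omega=\Delta_\alpha\chi$. Suppose that $\chi(0)=\chi'(0)=0$ and that $\omega\omega'=0$ at both ends. Then in $\mathcal U$
\[
\sup_\Gamma|\chi|+|c|^{1/2}\sup_\Gamma|\chi'|\lesssim\|\Orr\chi\| .
\]
\end{lemma}
\begin{proof}
Let $q$ vanish at $t=1$. Integrating the derivatives of $e^{2Lt}|q|^2$ and $te^{2Lt}|q|^2$ gives $L\|q\|_L\le\|\dot q\|_L$ and $\|q\|_L\le2\|t\dot q\|_L$. Apply these to $\chi$ and $\chi'$, and then use Lemma~\ref{l:A}:
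\[
L\|\chi\|_L\lesssim\|\chi'\|_L\lesssim\|(t+|c|)\chi''\|_L\lesssim\|\mathcal A\omega\|_L+\|\chi\|_L\lesssim\|\Orr\chi\|_L+\|\chi\|_L .
\]
The constants do not depend on $L$. Fix $L$ so large that the last term is absorbed. Then $\|\chi'\|+\|(t+|c|)\chi''\|\lesssim\|\Orr\chi\|$, and integration from $y=0$ finishes the proof.
\end{proof}

We call a function on $\Gamma$ \emph{even} if $\phi'(0)=\phi'''(0)=0$, and \emph{odd} if $\phi(0)=\phi''(0)=0$. A solution of $\Orr\Phi=0$ on $\Gamma$ extends to an entire solution, and for it these words have their usual meaning.

\begin{proposition}\label{p:corr}
Let $\phi\in C^4(\Gamma)$ be even or odd. In $\mathcal U$ there is a unique solution of $\Orr\Phi=0$, of the same parity, such that $\chi=\Phi-\phi$ satisfies $\chi(0)=\chi'(0)=(\Delta_\alpha\chi)'(-1)=0$. Moreover
\[
\sup_\Gamma|\Phi-\phi|+|c|^{1/2}\sup_\Gamma|\Phi'-\phi'|\lesssim\|\Orr\phi\| .
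\]
If $\phi$ depends holomorphically on $(c,a,\e)$, so does $\Phi$.
\end{proposition}
\begin{proof}
Parity adds the condition $(\Delta_\alpha\chi)'(0)=0$ or $\Delta_\alpha\chi(0)=0$. So we impose four linear conditions on the four-dimensional space of solutions. By Lemma~\ref{l:Orr} the homogeneous system has only the zero solution. Cramer's rule gives existence and holomorphy, and Lemma~\ref{l:Orr} gives the bound.
\end{proof}

\section{Slow modes}\label{s:slow}
By \eqref{coer}, $\log V$ has a branch on $\Gamma$ that is close to $0$ at the center. At the wall it equals $\log c-i\pi$. Put
\[
\phi_1=\tfrac4{15}(1-c)^2-\tfrac2{15}(1-c)V\log V-\tfrac1{10}V^2 .
\]
Using $V''=-2$ and $V'^2=4(1-c-V)$, one checks that $V\phi_1''+2\phi_1=V^2$. The even function $\phi_e=V+a\phi_1$ is the beginning of Heisenberg's expansion, and
\[
\Orr\phi_e=-a^2V\phi_1+i\e\Delta_\alpha^2\phi_e=O\big(|a|^2+|\e a||V|^{-3}\big).
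\]
Since $4\e=c^3\zeta^{-3}$, it follows that
\begin{equation}\label{res}
\|\Orr\phi_e\|\lesssim|a|^2+|a||c|^{1/2}|\zeta|^{-3}.
\end{equation}
Let $\Phi_e$ be the even solution given by Proposition~\ref{p:corr}.

\begin{lemma}\label{l:slow}
In $\mathcal U$ we have $\Phi_e(0)\ne0$ and
\begin{equation}\label{rough}
\Phi_e(-1)=b-c+O\big(|a|^2+|a||c|^{1/2}\big),\qquad |\Phi_e'(-1)|\lesssim1+|a||c|^{-1/2}.
\end{equation}
If moreover $|a|+|c|\lesssim|\e|^{3/16}$ and $\e\to0$, then $\Phi_e'(-1)\to2$ and
\begin{equation}\label{slow}
\frac{2\Phi_e(-1)}{\Phi_e'(-1)}=b-c-\tfrac52bc+\tfrac12b^2(\log c+\beta_1-i\pi)+\mathcal R,
\end{equation}
where $\beta_1$ is a real constant and $|\mathcal R|\le|b|(|b|+|c|)\big(o(1)+O(|\zeta|^{-3})\big)$.
\end{lemma}
\begin{proof}
The first assertions follow from Proposition~\ref{p:corr}, \eqref{res} and the formula for $\phi_e$. Under the extra hypothesis, $|a||c|^{-1/2}\lesssim|\e|^{1/48}$. So the same facts give
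\begin{gather*}
\Phi_e'(-1)=2-b(\log c+1-i\pi)+b\big(o(1)+O(|\zeta|^{-3})\big),\\
I:=\int_\Gamma(V-i\e a)\Phi_e\,dy=\tfrac8{15}-\tfrac43c+\beta_0a+o(|a|+|c|).
\end{gather*}
Here $\beta_0$ is the limit of $\int_\Gamma V\phi_1dy$ as $c\to0$. It is real, because for $c=0$ the path can be moved to $[-1,0]$.

With $\omega=\Delta_\alpha\Phi_e$, the equation reads
\[
\big(i\e\omega'+(V-i\e a)\Phi_e'-V'\Phi_e\big)'=a(V-i\e a)\Phi_e .
\]
The bracket vanishes at $y=0$. Integration along $\Gamma$ therefore yields
\[
\frac{2\Phi_e(-1)}{\Phi_e'(-1)}=-c-i\e a+\frac{aI+i\e\omega'(-1)}{\Phi_e'(-1)} .
\]
By construction $\omega'(-1)=(\Delta_\alpha\phi_e)'(-1)=O(|a||c|^{-2})$. Hence both terms containing $\e$ explicitly are $O(|bc||\zeta|^{-3})$. Inserting the two expansions above gives \eqref{slow}.
\end{proof}

For odd modes we start from $\phi_o=V\int_0^yV^{-2}dy$. It satisfies $V\phi_o'-V'\phi_o=1$ and $V\phi_o''+2\phi_o=0$. By \eqref{coer}, $|\phi_o^{(j)}|\lesssim|V|^{1-j}$ for $j=2,3,4$, while $|\phi_o|\lesssim1$ and $|\phi_o'|\lesssim|\log|c||$. Thus $\|\Orr\phi_o\|\lesssim|a|+|c|^{1/2}$. Proposition~\ref{p:corr} gives an odd solution $\Phi_o$ with
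\begin{equation}\label{odd}
\Phi_o'(0)\ne0,\qquad \Phi_o(-1)=-\tfrac12+O(|a|+|c|^{1/2}),\qquad |\Phi_o'(-1)|\lesssim|c|^{-1/2}.
\end{equation}

\section{Fast modes}\label{s:fast}
The width of the wall layer is $\ell=|\delta||\zeta|^{-1/2}=2|\e/c|^{1/2}$. In $\mathcal U$ we have $\ell\lesssim|c|$.

\begin{lemma}\label{l:fast}
For each parity there is a solution $\Phi_f$, holomorphic in $\mathcal U$, with $\Phi_f(0)=\Phi_f'(0)=0$, $\Phi_f'(-1)\ne0$ and
\begin{equation}\label{fast}
\frac{2\Phi_f(-1)}{\Phi_f'(-1)}=-\delta\frac{h(\zeta)}{h'(\zeta)}+O(\ell^{3/2})=O(\ell).
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau=(c-2z)/\delta$ and $\phi=h(\tau)/E(\zeta)$. By \eqref{fgh}, $i\e\phi''''+(2z-c)\phi''=0$. By \eqref{coer}, on $\Gamma$ we have
\[
-\tfrac1{10}<\arg\tau<\pi+\tfrac1{10},\qquad |\zeta|\lesssim|\tau|\lesssim|\zeta|(1+t/\ell).
\]
The number $e^{-i\pi/4}\tau^{1/2}\dot\gamma/\delta$ therefore has argument in $(-\pi/3,\pi/3)$, and
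\[
\frac d{dt}\Re\big(\tfrac23e^{-i\pi/4}\tau^{3/2}\big)=-2\Re\big(e^{-i\pi/4}\tau^{1/2}\dot\gamma/\delta\big)\le-\frac1{C\ell}.
\]
So \eqref{asym} gives $|\phi^{(j)}|\lesssim\ell^{-j}e^{-t/(C\ell)}$ for $j\le4$, with a larger $C$. Since $V=2z-c-z^2$ and $|\e|\lesssim\ell^2$,
\[
\Orr\phi=-(z^2+2i\e a)\phi''+(2-aV+i\e a^2)\phi=O\big(e^{-t/(C\ell)}\big),
\]
after enlarging $C$ again. Multiply $\phi$ by a fixed smooth cutoff equal to $1$ for $t\le\frac13$ and to $0$ for $t\ge\frac23$. The product is both even and odd, and its residual has norm $O(\ell^{1/2})$. For either parity, Proposition~\ref{p:corr} gives a solution with
\[
\Phi_f(-1)=\frac{h(\zeta)}{E(\zeta)}+O(\ell^{1/2}),\qquad \Phi_f'(-1)=-\frac{2h'(\zeta)}{\delta E(\zeta)}+O(1).
\]
The first main term is bounded. The second has modulus $\sim1/\ell$ by \eqref{Z}.
\end{proof}

\section{Dispersion relation}\label{s:disp}
Solutions of a given parity form a two-dimensional space. The values at $y=0$ show that $\Phi_f$ together with $\Phi_e$, or with $\Phi_o$, is a basis. So an eigenfunction of that parity exists exactly when the Wronskian of the pair vanishes at $y=-1$.

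\begin{lemma}\label{l:loc}
If $(c,a,\e)\in\mathcal U$ and $c$ is an eigenvalue, then every eigenfunction is even, and $|a|\lesssim|c|$.
\end{lemma}
\begin{proof}
By \eqref{fast}, the vanishing of the Wronskian implies $|\Phi(-1)|\lesssim|c||\Phi'(-1)|$ for the slow mode $\Phi$. For $\Phi_o$ this contradicts \eqref{odd}. For $\Phi_e$, \eqref{rough} gives $|b-c|\lesssim|c|+|a|(|a|+|c|^{1/2})$. Both conclusions use that $\rho$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Consider the part of $\mathcal U$ where $|a|+|c|\lesssim|\e|^{3/16}$ and $\e$ is small. With $\Phi_f$ even, put
\[
\Psi=\frac{\Phi_f}{\Phi_f'(-1)}-\frac{\Phi_e}{\Phi_e'(-1)},\qquad D(c,a,\e)=2\Psi(-1).
\]
Then $\Psi$ spans the even solutions whose derivative vanishes at the wall, and the eigenvalues are the zeros of $D$. By \eqref{slow} and \eqref{fast},
\begin{equation}\label{D}
D=c-\delta\frac{h(\zeta)}{h'(\zeta)}-b+\tfrac52bc-\tfrac12b^2(\log c+\beta_1-i\pi)-\mathcal R+O(\ell^{3/2}).
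\end{equation}
Since $\ell\lesssim|\delta|$ and $|\e|^{3/8}|\log|\e||=o(|\delta|)$, this implies
\begin{equation}\label{D0}
D/\delta=G(\zeta)-k+o(1).
\end{equation}

\emph{Step 1: Existence.} Let $\mathcal P$ be the set of complex $(a,\e)$ with $|\e|<\e_0$, $|\arg\e|<r$, $k\in\mathcal K$ and $|a|<2|\e|^{3/16}$. On the disc in \eqref{disc} we have $|c|\lesssim|b|$, so \eqref{D0} applies. By Rouch\'e's theorem, $D$ has exactly one zero $c(a,\e)$ in this disc, and $\pa_cD\ne0$ there. This zero is holomorphic on $\mathcal P$, and \eqref{disc} gives \eqref{low}. If also $k\to\infty$, then $c/b\to1$. Inserting this and \eqref{G} into \eqref{D} gives \eqref{up}, with $\beta=\beta_1-5$. Both expansions hold throughout $\mathcal P$.

\emph{Step 2: Uniqueness.} Take a sequence of eigenvalues in $\mathbb H^*$ with $\e\to0$. Then $\liminf\Im\zeta\ge0$, and $G(\zeta)-k\to0$ by \eqref{D0}. Pass to a subsequence. If $\zeta\to\infty$, then $\zeta-k\to0$ by \eqref{G}. Otherwise $\zeta$ converges to a point of $Q$. As $h'\neq0$ in $Q$, $k$ converges too, and Proposition~\ref{p:model} identifies the limit. In both cases $k>k_0-r$ eventually and $\zeta-\zeta_*(k)\to0$. So the eigenvalue eventually equals $c(a,\e)$.

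\emph{Step 3: Simplicity.} By Lemma~\ref{l:loc}, $\Psi$ spans the eigenspace. Suppose that $\Orr\psi=\Delta_\alpha\Psi$ and that $\psi$ satisfies the boundary conditions in \eqref{OS}. We may replace $\psi$ by its even part. Since $\Orr\pa_c\Psi=\Delta_\alpha\Psi$, the difference $\psi-\pa_c\Psi$ is an even solution whose derivative vanishes at the wall. It is thus a multiple of $\Psi$, and it vanishes at $y=-1$. Hence $\pa_cD=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Fix $\alpha$ and let $\nu$ decrease, or fix $\nu$ and let $a$ increase. In either case $k$ and
\[
m=\frac{\pi^2b^5}{8\e}
\]
increase. The conditions \eqref{P} define an interval, on which $\e\to0$ uniformly as the fixed parameter tends to $0$. Along it, $m$ runs from $o(1)$ to a value $\sim\e^{-1/16}$. The required curve is the restriction of $c(a,\e)$ to this interval. By \eqref{low}, $c_r\sim a$ on it. Consider the two windows
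\[
I_-=\{|k-k_0|\le r/2\},\qquad I_+=\{\tfrac14\le m\le4\}.
\]
We have $\nu\sim\alpha^7$ and $\delta\sim a$ on $I_-$. We have $\nu\sim\alpha^{11}$ and $(\e/b)^{1/2}\sim a^2$ on $I_+$.

\emph{Step 1: Signs outside the windows.} By \eqref{up}, there is $k_1$ such that for $k\ge k_1$ and small $\e$
\begin{equation}\label{ci}
c_i=\sqrt{2\e/b}\,\big(1-\sqrt m+\theta(1+\sqrt m)\big),\qquad|\theta|\le\tfrac1{10}.
\end{equation}
For $k\le k_1$ we use \eqref{low}, Proposition~\ref{p:model} and \eqref{signs}. We find that $c_i\le-\delta/C$ up to the beginning of $I_-$, that $c_i>0$ from the end of $I_-$ to the beginning of $I_+$, and that $c_i\le-b^2/C$ from the end of $I_+$ on. For $k\gg1\gg m$, \eqref{ci} gives $c_i\sim(\e/b)^{1/2}\sim\nu^{1/2}\alpha^{-3/2}$.

\emph{Step 2: Derivatives in the windows.} Each point $(a,\e)$ of a window is the center of a polydisc in $\mathcal P$ with radii $a/C$ and $\e/C$. By Cauchy's inequality, we may apply $a\pa_a$ and $\e\pa_\e$ to \eqref{low} and \eqref{up} without changing the size of the remainders. Below, $\pa_\nu$ is taken at fixed $\alpha$, and $\pa_a$ at fixed $\nu$. On $I_-$ we get
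\[
\nu\pa_\nu c=\tfrac\delta3\big(\zeta_*-k\zeta_*'+o(1)\big),\qquad a\pa_ac=\tfrac\delta6\big(7k\zeta_*'-\zeta_*+o(1)\big).
\]
On $I_+$ we get
\begin{gather*}
\nu\pa_\nu c=e^{i\pi/4}(\e/b)^{1/2}+o(b^2),\\
a\pa_ac_r=b+o(b),\qquad a\pa_ac_i=-\pi b^2-\tfrac34\sqrt{2\e/b}+o(b^2).
\end{gather*}
With \eqref{signs}, these give all the derivative estimates in part (3) of both theorems, on the whole windows.

\emph{Step 3: Conclusion.} Thus $c_i$ is strictly monotone in each window and has exactly one zero there. At these zeros $k\to k_0$ and $m\to1$, respectively. On $I_-$ we have $\alpha^3\sim\nu^{3/7}\sim\e^{1/2}=o(\delta)$. On $I_+$ we have $\alpha^5\sim\nu^{5/11}\sim\e^{1/2}=o(b^2)$. By Step 1, the negative levels in part (1) are attained inside the windows.

The function $c_i+\frac12\e^{1/2}$ has the same signs outside the windows and the same monotonicity inside them. So it is nonnegative precisely on an interval. On that interval $k>k_0-r$ and $m\le4$, and \eqref{low} gives
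\[
\e^{1/3}\lesssim a\le10\e^{1/5},\qquad \delta/4\le c_r\le10\e^{1/5},\qquad c_i\le(1+\sup\Im\zeta_*)\delta .
\]
The supremum, over real $k$, is finite by Proposition~\ref{p:model}. If $M\ge1+\sup\Im\zeta_*$, all the other inequalities defining $\mathbb H$ follow. So the part of the curve in $\mathbb H$ is a single arc.
\end{proof}

\section{Traveling waves bifurcation}\label{s:bif}
\subsection{Absence of resonance}
The higher harmonics have unbounded wavenumbers and may have either parity. Lemma~\ref{l:A} handles them as well.

\begin{lemma}\label{l:high}
Consider a sequence of positive triples $(c,a,\e)$ with $c\to0$ and $c^3/\e\to\infty$, where $c$ is an eigenvalue. Then eventually $a\lesssim c$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:loc} it suffices to show that $a\to0$. Suppose instead that $a$ is bounded below along a subsequence. Take eigenfunctions $\phi$ of a fixed parity with $\|\phi\|=1$ on $\Gamma$, and put $\omega=\Delta_\alpha\phi$. Let
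\[
\Lambda=(a-ic/\e)^{1/2},\qquad e_\Lambda=\frac{e^{-\Lambda z}\pm e^{-\Lambda(2-z)}}{1\pm e^{-2\Lambda}},
\]
where the sign matches the parity. Define $e_\alpha$ in the same way. We have $-\pi/4\le\arg\Lambda\le0$, $|\Lambda|\ge\alpha$ and $c|\Lambda|\to\infty$. On $\Gamma$, $|e_\Lambda|\lesssim e^{-|\Lambda|t/2}$, $|e_\alpha|\lesssim1$ and $\mathcal Ae_\Lambda=u_pe_\Lambda$.

Write $\omega=Be_\Lambda+\tilde\omega$ with $B=\omega(-1)$. Lemma~\ref{l:A} applies to $\tilde\omega$ and gives
\[
N:=\|(t+c)\tilde\omega\|\lesssim1+|B||\Lambda|^{-3/2}.
\]
The no-slip condition and Green's formula give $\int_\Gamma\omega e_\alpha\,dy=0$. On $[-1,0]$ we have $e_\alpha=e^{-\alpha z}+O(z)$, so $\int_\Gamma e_\Lambda e_\alpha\,dy=(\Lambda+\alpha)^{-1}+O(|\Lambda|^{-2})$. Therefore
\[
\frac{|B|}{|\Lambda|}\lesssim\int_0^1|\tilde\omega|\,dt\lesssim c^{-1/2}N .
\]
Thus $|B||\Lambda|^{-3/2}=o(N)$. It follows that $N\lesssim1$ and $\|t\omega\|\lesssim1$. By Hardy's inequality,
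\[
\|\dot\phi\|^2+a\lesssim-\Re\int_\Gamma\omega\bar\phi\,dy\lesssim\|t\omega\|\,\|\phi/t\|\lesssim\|\dot\phi\| .
\]
So $a$ is bounded, $\phi$ is bounded in $H^1$, and $\phi$ is bounded in $H^2$ away from the wall.

A subsequence converges uniformly to a function $\psi\ne0$ with $\psi(-1)=0$, with $\psi(0)\psi'(0)=0$, and with
\[
u_p(\psi''-a_\infty\psi)+2\psi=0,\qquad a_\infty>0 .
\]
Apart from its first point, $\Gamma$ lies in the open unit disc, so $\psi$ extends holomorphically to that disc. The exponents at the regular singular point $-1$ are $0$ and $1$. Since $\psi\to0$ there, $q=\psi/u_p$ is holomorphic near $-1$. Now $(u_p^2q')'=a_\infty u_p^2q$, and hence
\[
\int_{-1}^0u_p^2\big(|q'|^2+a_\infty|q|^2\big)dy=0 .
\]
This contradicts $\psi\neq0$.
\end{proof}

\begin{lemma}\label{l:nonres}
In the setting of Theorem~\ref{thm4}, $c_0$ is not an eigenvalue for viscosity $\nu_0$ and wavenumber $n\alpha$, for any integer $n\ge2$.
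\end{lemma}
\begin{proof}
Otherwise there are counterexamples with $\alpha\to0$. The $n$-th harmonic has parameters $(c_0,n^2a,\e/n)$, where $c_0\sim a$ and $\e^{1/3}\lesssim c_0\lesssim\e^{1/5}$. If $n\to\infty$ along a subsequence, Lemma~\ref{l:high} gives $n^2a\lesssim a$, which is false. So we may assume that $n$ is constant. Then these parameters lie in $\mathbb H^*$, and Theorem~\ref{thm2} forces $n^2=a_+/a_-\sim\nu_0^{2/11-2/7}$. This tends to infinity, a contradiction.
\end{proof}

\subsection{Completion of the proof}
The last step is the standard scaling argument of Crandall and Rabinowitz \cite{CR}, with the wave speed as a second parameter.

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $X$ be the space of real $H^4$ functions on $(\mathbb R/\frac{2\pi}\alpha\mathbb Z)\times[-1,1]$ with $\nabla\phi=0$ on the walls, whose mean $\phi_0$ in $x$ satisfies $\phi_0(-1)=0$ and $\phi_0''(1)=\phi_0''(-1)$. By the mean streamwise momentum equation, the last condition makes the pressure periodic. Traveling waves solve
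\[
\mathcal L_{c,\nu}\phi=\mathcal N(\phi),\qquad \mathcal L_{c,\nu}=(u_p-c)\pa_x\Delta+2\pa_x-\nu\Delta^2,
\]
where $\mathcal N:X\to L^2$ is the bounded quadratic map on the right of \eqref{NS}.

The operator $\Delta^2:X\to L^2$ is an isomorphism, so $\mathcal L=\mathcal L_{c_0,\nu_0}$ is Fredholm of index $0$. It acts as $-\nu_0\pa_y^4$ on the mean, and as $in\alpha\Orr$ on the $n$-th harmonic for $n\ge1$. By Lemma~\ref{l:nonres}, its kernel is $\{\Re(Z\varphi e^{i\alpha x}):Z\in\mathbb C\}$, and its range contains every function without first harmonic. Since $c_0$ is simple, the functions
\[
R_Z=\Re\big(Z\,i\alpha\Delta_\alpha\varphi\,e^{i\alpha x}\big),\qquad Z\in\mathbb C,
\]
form a complement of the range.

Put $\phi^{[1]}=\Re(\varphi e^{i\alpha x})$, so that $\pa_x\Delta\phi^{[1]}=R_1$. Differentiating the eigenvalue equation along the curve $c(\nu)$ gives $-\Delta^2\phi^{[1]}\equiv R_{c'(\nu_0)}$ modulo the range. For $\psi$ in a closed complement of the kernel and real $c,\nu$, define
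\[
\mathcal F(s,\psi,c,\nu)=\mathcal L_{c,\nu}(\phi^{[1]}+\psi)-s\,\mathcal N(\phi^{[1]}+\psi).
\]
It vanishes at $(0,0,c_0,\nu_0)$. Its derivative there in $(\psi,c,\nu)$ sends $(\psi_1,c_1,\nu_1)$ to
\[
\mathcal L\psi_1-c_1\pa_x\Delta\phi^{[1]}-\nu_1\Delta^2\phi^{[1]}\equiv R_{c'(\nu_0)\nu_1-c_1}.
\]
As $\Im c'(\nu_0)\ne0$, this derivative is an isomorphism. The implicit function theorem gives a smooth branch $(\psi_s,c_s,\nu_s)$ of zeros, and $\phi_s=s(\phi^{[1]}+\psi_s)$ is a traveling wave.

Finally, $\mathcal N(\phi^{[1]})$ contains only the harmonics $0$ and $\pm2$, so it lies in the range of $\mathcal L$. Differentiating $\mathcal F=0$ at $s=0$ then shows that $\pa_sc_s=\pa_s\nu_s=0$ there. Together with $\psi_0=0$, this gives the stated form of the branch.
\end{proof}

\end{document}
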